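\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On the limit laws for fields of martingale differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $d$, all limit laws in the central limit theorem for stationary multiple fields of square integrable martingale differences. For ergodic actions they are exactly the laws of Gaussian chaoses indexed by the partitions of $\{1,\dots,d\}$, and in general they are the mixtures of these. This solves a problem of Giraudo, Lesigne and Voln\'y. The filtrations need not commute, and rectangles can be replaced by arbitrary F\o lner sets or asymptotically invariant weights.

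We give a formula for the limit law, a necessary and sufficient condition for it to be normal, and a characterisation of the actions which admit a non-normal limit. We also prove a weak invariance principle, whose limit is a series of products of Brownian sheets.
\end{abstract}
\maketitle

\section{Introduction and central limit theorems}

By the theorem of Billingsley and Ibragimov (\cite{B}, \cite{I}), the normalised sums of an ergodic stationary sequence of square integrable martingale differences are asymptotically normal. For fields indexed by $\Z^d$, $d\ge2$, the sums still converge in distribution, but ergodicity no longer makes the limit normal. The aim of this paper is to say what the limit is.

Let $(T_k)_{k\in\Z^d}$ be a measure preserving action on a probability space $(\Omega,\mathcal A,\mu)$, and write $U_kf=f\circ T_k$. Put $D=\{1,\dots,d\}$ and let $e_1,\dots,e_d$ be the unit vectors. For $J\subset D$ we regard $\Z^J$ as a subgroup of $\Z^d$. We denote by $k_J$ the projection of $k$ on $\Z^J$ and by $\I_J$ the $\sigma$-algebra of $\Z^J$-invariant sets; $\I_q=\I_{\{q\}}$ and $J^c=D\setminus J$. The set $J$ is \emph{proper} if $J\neq\emptyset,D$. For $n\in\N^d$ let
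\[
B_n=\prod_{q}\{1,\dots,n_q\},\qquad |n|=n_1\cdots n_d,\qquad S_n=\sum_{k\in B_n}U_kf .
\]
By $n\to\infty$ we mean $\min_qn_q\to\infty$.

As in \cite{V19}, a \emph{multiple filtration} consists of $d$ increasing sequences of $\sigma$-algebras $(\F^{(q)}_i)_{i\in\Z}$ with $T_{-k}\F_i^{(q)}=\F^{(q)}_{i+k_q}$. We put
\[
H^{(q)}=L^2(\F_0^{(q)})\ominus L^2(\F_{-1}^{(q)}),\qquad H=\bigcap_{q\in D}H^{(q)} .
\]
For $f\in H$, the family $(U_kf)$ is a \emph{multiple field of martingale differences}. The best known case is that of a \emph{completely commuting} filtration $\F_k=T_{-k}\F_0$. This means that $E(E(\cdot\,|\F_j)|\F_k)=E(\cdot\,|\F_{j\wedge k})$, and one takes $\F_i^{(q)}=\bigvee_{k_q\le i}\F_k$.

\medskip
\noindent\underline{Example} (Wang and Woodroofe \cite{WaW}). Let $U_{(i,j)}f=\xi'(i)\xi''(j)$, where all the factors are independent $\mathcal N(0,1)$ variables. The action is ergodic, and $S_n/\sqrt{|n|}$ is a product of two independent $\mathcal N(0,1)$ variables.
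\medskip

Voln\'y proved that the limit is normal if some $T_{e_q}$ is ergodic (\cite{V15}, see also \cite{CDV}), and that $S_n/\sqrt{|n|}$ always converges to a law with characteristic function $E\exp(-\eta^2t^2/2)$ (\cite[Theorem 1]{V19}). For $d>2$ the proof was completed in \cite{V26}, for ergodic actions with a completely commuting filtration. In that setting Giraudo, Lesigne and Voln\'y \cite{GLV} introduced the \emph{factor of product type} $\I^\times=\bigvee_q\I_{D\setminus\{q\}}$ and found the limit laws for $\I^\times$-measurable $f$. Sufficient conditions for a normal limit are given in \cite{GLV} and \cite{V26}. Which laws appear when $E(f|\I^\times)=0$ is asked in \cite{GLV}, already for $d=2$. The question is posed again in \cite{V26}, together with the same question for general $f$. We answer both.

Let $\xi^J_l(j)$, for $\emptyset\ne J\subset D$, $l\in\N$, $j\in\Z^J$, be independent $\mathcal N(0,1)$ variables. A \emph{family of coefficients} is a real family $\alpha=(\alpha_{\pi,l})$ with $\|\alpha\|^2=\sum\alpha_{\pi,l}^2<\infty$, where $\pi$ runs over the partitions of $D$ and $l=(l_J)_{J\in\pi}\in\N^\pi$. We define
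\begin{equation}\label{Y}
Y^\alpha_k=\sum_\pi\sum_{l\in\N^\pi}\alpha_{\pi,l}\prod_{J\in\pi}\xi^J_{l_J}(k_J),\qquad k\in\Z^d .
\end{equation}
The products are orthonormal, so the series converges. A random $\alpha$ is always taken independent of the $\xi$'s.

For $a\in\ell^2(\Z^d)$ let $(\tau_qa)_k=a_{k+e_q}$. A bounded sequence $(a^\nu)$ in $\ell^2(\Z^d)$ is \emph{asymptotically invariant} if $\|a^\nu-\tau_qa^\nu\|\to0$ for every $q$. Normalised indicators of F\o lner sets are an example. For Bernoulli fields such weights were studied in \cite{KVWa}.

\begin{theorem}\label{main}
Let $f\in H$. There is a random family of coefficients $\alpha$ with $E\|\alpha\|^2=\|f\|_2^2$ such that, for every asymptotically invariant sequence $(a^\nu)$,
\begin{equation}\label{univ}
E\exp\Big(\ii\sum_ka^\nu_kU_kf\Big)-E\exp\Big(\ii\sum_ka_k^\nu Y^\alpha_k\Big)\to0 .
\end{equation}
In particular, $S_n/\sqrt{|n|}$ converges in distribution to $Y_0^\alpha$ as $n\to\infty$. If the action is ergodic, $\alpha$ can be taken non-random.

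Conversely, if $E\|\alpha\|^2<\infty$, then the law of $Y^\alpha_0$ is the limit law for some field of martingale differences with a completely commuting filtration. For non-random $\alpha$ the action can be taken ergodic.
\end{theorem}

The partition $\{D\}$ contributes a normal term, and the partition into singletons gives the laws found in \cite{GLV}. Corollary \ref{orth} will show that the condition $E(f|\I^\times)=0$ does not restrict the limit law at all.

The next theorem computes the limit from one realisation of the field. Let $g^q_i$ be independent $\mathcal N(0,1)$ variables on an auxiliary space, with expectation $E_g$, and define a function on $\Omega$ by
\[
c_n(t)=E_g\exp\Big(\frac{\ii t}{\sqrt{|n|}}\sum_{k\in B_n}g^1_{k_1}\cdots g^d_{k_d}\,U_kf\Big).
\]
Multipliers of this product form are used in the bootstrap of exchangeable arrays, where non-normal limits also occur (cf.\ \cite{Me}). For a proper $J$, let $M_n^J$ be the matrix with entries $U_kf/\sqrt{|n|}$, $k\in B_n$, whose rows are indexed by $k_J$ and columns by $k_{J^c}$. We denote its singular values, completed by zeros, by $s_1(M_n^J)\ge s_2(M_n^J)\ge\cdots$.

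\begin{theorem}\label{formula}
Let $f\in H$ and $n\to\infty$.

\emph{(a)} For every $t\in\R$, $c_n(t)$ converges in $L^1$ to $c(t)=\inf_mE(c_m(t)|\I_D)$, and
\[
E\big[Z\exp(\ii tS_n/\sqrt{|n|})\big]\to E[Zc(t)]\quad\text{for all }Z\in L^\infty(\mu).
\]

\emph{(b)} If the action is ergodic, each $s_r(M_n^J)$ converges in $L^2$ to a constant $\lambda_r(J)$.

\emph{(c)} If moreover $d=2$, put $\lambda_r=\lambda_r(\{1\})$ and $\sigma^2=\|f\|_2^2-\sum_r\lambda_r^2$. Then the limit law is that of $\sigma N+\sum_r\lambda_rN_r'N_r''$, where $N,N_r',N_r''$ are independent $\mathcal N(0,1)$ variables. Its characteristic function is
\[
e^{-\sigma^2t^2/2}\prod_r(1+\lambda_r^2t^2)^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{normal}
Let the action be ergodic and $f\in H$. The following are equivalent.

\emph{(a)} The limit law of $S_n/\sqrt{|n|}$ is normal.

\emph{(b)} For every asymptotically invariant sequence of unit vectors, $\sum_ka^\nu_kU_kf$ converges in distribution to $\mathcal N(0,\|f\|_2^2)$.

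\emph{(c)} $\lambda_1(J)=0$ for every proper $J$.

\emph{(d)} For every proper $J$,
\[
\lim_{N\to\infty}N^{-2|J|}\sum_{i,i'\in\{1,\dots,N\}^J}\big\|E(U_if\,U_{i'}f\,|\,\I_{J^c})\big\|_1=0 .
\]
\end{theorem}

Finally we describe the actions for which non-normal limits exist. Let $H_J$ be the space of those $g\in L^2(\I_{J^c})$ which belong to $H^{(q)}$ for $q\in J$ and are $\F_0^{(q)}$-measurable for $q\notin J$. Its elements are martingale differences for the action of $\Z^J$ on the factor $\I_{J^c}$.

\begin{theorem}\label{actions}
Let an ergodic action and a multiple filtration be given. There is an $f\in H$ with a non-normal limit law if and only if $H_J\ne\{0\}$ and $H_{J^c}\neq\{0\}$ for some proper $J$.
\end{theorem}

For $d=2$ this is a version, for a fixed filtration, of the entropy criterion of \cite{GLV}. Theorem 2 of the preprint \cite{V26} states that in any dimension a non-normal limit exists if and only if every $T_{e_q}$ has positive entropy on $\I^\times$. This condition is not necessary when $d=3$. Indeed, take $U_kf=\xi(k_1,k_2)\xi'(k_3)$ with independent $\mathcal N(0,1)$ factors. The limit is a product of two normal variables, while $\I^\times=\sigma(\xi')$, on which $T_{e_1}$ is the identity.

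To prove Theorem \ref{main} we make the field conditionally Gaussian in one direction after another. The main point is an ergodic theorem in one direction which is uniform in the weights used in the others. The idea of obtaining uniformity from near equality in Jensen's inequality comes from \cite[Lemma 8]{V19}. The reduction to bounded $f$ made in \cite{V19} and \cite{V26} relies on commutation, and we do not use it.

We need two known results. An array is \emph{rotatable in direction $q$} if its law is invariant under every orthogonal transformation of the $q$-th index which involves finitely many values of this index. The following theorem is due to Kallenberg (\cite{K95}, \cite[Chapter 8]{K05}), and to Aldous \cite{A} for $d=2$.

\begin{thmA}
A real random array indexed by $\Z^d$ is rotatable in all directions if and only if it has the law of $Y^\alpha$ for a random $\alpha$ with $\|\alpha\|<\infty$ a.s.
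\end{thmA}

For non-random $\alpha$ the field $Y^\alpha$ is stationary and ergodic, since the shift by $(1,\dots,1)$ acts on the $\xi$'s as a Bernoulli shift. All its moments are finite, and $\|Y_0^\alpha\|_4\le3^{d/2}\|\alpha\|$ by hypercontractivity (\cite[Chapter 5]{J}).

The second result is the form of McLeish's theorem \cite{Mc} given in \cite[Proposition 3, case (vi)]{V19}. There $V_\nu$ is assumed to converge in law; the statement below follows by taking subsequences.

\begin{thmB}
For each $\nu$ let $(\zeta_{\nu,i})_{1\le i\le k_\nu}$ be martingale differences for a filtration $(\mathcal G_{\nu,i})_{i\ge0}$, and let $V_\nu\ge0$ be $\mathcal G_{\nu,0}$-measurable. Suppose that $(V_\nu)$ is tight, $E\max_i\zeta_{\nu,i}^2\to0$, and $\sum_i\zeta_{\nu,i}^2-V_\nu\to0$ in probability. Then $E\exp(\ii\sum_i\zeta_{\nu,i})-E\exp(-V_\nu/2)\to0$.
\end{thmB}

\section{Proofs of Theorems 1--4}

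By an \emph{m-field} we mean a strictly stationary real field $X=(X_k)_{k\in\Z^d}$ in $L^2$ such that $E(X_k\,|\,X_j:j_q<k_q)=0$ for all $k$ and $q$. If $f\in H$, then $(U_kf)$ is an m-field. Unless a space is specified, m-fields are realised on $\R^{\Z^d}$ with the shifts. There, modulo null sets,
\begin{equation}\label{tail}
\I_q\subset\sigma(X_j:j_q\le i)\quad\text{for every }i,
\end{equation}
because a cylinder approximating an invariant set can be shifted arbitrarily far in direction $-e_q$.

The $X_k$ are orthogonal. Hence $\la a,X\ra=\sum a_kX_k$ is defined for $a\in\ell^2$, and $\varphi_X(a)=E\exp(\ii\la a,X\ra)$ is a Lipschitz function of $a$.

When a direction $q$ is fixed, we write $X[i]=(X_{j+ie_q})_{j\in\Z^{D\setminus\{q\}}}$ for the $i$-th \emph{slice} of $X$, and similarly $a[i]$. Let $G_qX$ be a field whose slices, conditionally on $X$, are independent centred Gaussian arrays with covariance
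\[
\Gamma_q(j,j')=E(X_jX_{j'}|\I_q),\qquad j,j'\in\Z^{D\setminus\{q\}}.
\]
For finitely supported $a$ we have
\begin{equation}\label{cf}
\varphi_{G_qX}(a)=E\exp\big(-\tfrac12E(Q(a)|\I_q)\big),\qquad Q(a)=\sum_i\la a[i],X[i]\ra^2 .
\end{equation}

We state four lemmas, deduce Theorem \ref{main} from them, and then prove them.

\begin{lemma}\label{G}
If $X$ is an m-field, then $G_qX$ is an m-field with the same variance, and it is ergodic if $X$ is. The fields $G_pG_qX$ and $G_qG_pX$ have the same law.
\end{lemma}

For $K\subset D$ we can therefore define the law of $G_KX$ by applying the $G_q$, $q\in K$, in any order. Each of them can be applied last, so $G_KX$ is rotatable in all directions of $K$.

In the next three lemmas $K\subset D$ and $q\notin K$, and slices are taken in direction $q$. Given a finite set $F\subset\Z^{D\setminus(K\cup\{q\})}$, let $\mathcal B$ be the space of finitely supported arrays on $\Z^{D\setminus\{q\}}$ which vanish outside $\Z^K\times F$. For $b\in\mathcal B$ put
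\begin{gather*}
\Delta_m(X,b)=\frac1m\sum_{i=1}^m\la b,X[i]\ra^2-E(\la b,X[0]\ra^2|\I_q),\\
\partial(b)=\sum_{p\in K}\|b-\tau_pb\|^2 .
\end{gather*}

\begin{lemma}\label{rot}
Let $W$ be an m-field which is rotatable in the directions of $K$. Then, with suprema over $b\in\mathcal B$, $\|b\|\le1$,
\[
\lim_{C\to\infty}\sup_bE(\la b,W[0]\ra^2-C)^+=0,\qquad\lim_{m\to\infty}\sup_b\|\Delta_m(W,b)\|_1=0 .
\]
\end{lemma}

A bounded sequence $(a^\nu)$ of finitely supported elements of $\ell^2(\Z^d)$ will be called \emph{$K$-admissible} if $\|a^\nu-\tau_pa^\nu\|\to0$ for $p\in K$ and all the $a^\nu$ vanish outside $\Z^K\times F'$ for one finite set $F'\subset\Z^{K^c}$. Consider the statement
\begin{quote}
$P(K)$: \ $\varphi_X(a^\nu)-\varphi_{G_KX}(a^\nu)\to0$ for every m-field $X$ and every $K$-admissible sequence $(a^\nu)$.
\end{quote}

\begin{lemma}\label{unif}
Assume $P(K)$, and let an m-field $X$, a finite set $F$ and $\epsilon>0$ be given. There are $m,C,L$ such that for all $b\in\mathcal B$,
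\begin{equation}\label{key}
\|\Delta_m(X,b)\|_1+E\big(\la b,X[0]\ra^2-C\|b\|^2\big)^+\le\epsilon\|b\|^2+L\,\partial(b).
\end{equation}
\end{lemma}

\begin{lemma}\label{step}
Assume $P(K)$. For every m-field $X$ and every $(K\cup\{q\})$-admissible sequence $(a^\nu)$,
\[
\|Q(a^\nu)-E(Q(a^\nu)|\I_q)\|_1\to0,\qquad\varphi_X(a^\nu)-\varphi_{G_qX}(a^\nu)\to0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We prove $P(K)$ by induction on $|K|$. The statement $P(\emptyset)$ is trivial. Let $K=\{q_1,\dots,q_r\}$ and let $(a^\nu)$ be $K$-admissible. Put $X^0=X$ and $X^s=G_{q_s}X^{s-1}$; these are m-fields by Lemma \ref{G}. By $P(K\setminus\{q_s\})$ and Lemma \ref{step}, $\varphi_{X^{s-1}}(a^\nu)-\varphi_{X^s}(a^\nu)\to0$. Summing over $s$ gives $P(K)$.

Now let $X_k=U_kf$ and $Y=G_DX$. By Theorem A, $Y$ has the law of some $Y^\alpha$, and $E\|\alpha\|^2=EY_0^2=\|f\|_2^2$. In \eqref{univ} we may replace $a^\nu$ by a finitely supported array at distance at most $1/\nu$, so \eqref{univ} follows from $P(D)$. The array $a=|n|^{-1/2}1_{B_n}$ is a tensor product of unit vectors. By rotatability $\la a,Y\ra$ has the law of $Y_0$, which gives the convergence of $S_n/\sqrt{|n|}$.

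If the action is ergodic, then $Y$ is ergodic by Lemma \ref{G}. Its law is a mixture of the stationary laws of the fields $Y^\alpha$ with $\alpha$ fixed. By extremality of ergodic measures, almost all of these coincide with it.

For the converse, let $\Z^d$ act on the space of $(\alpha,\xi)$ by fixing $\alpha$ and shifting the $\xi$'s, and put
\begin{equation}\label{filt}
\F_k=\sigma\big(\alpha,\ \xi_l^J(j):\ \emptyset\neq J\subset D,\ l\in\N,\ j\le k_J\big).
\end{equation}
By independence this filtration is completely commuting. For each $q$, every product in \eqref{Y} has exactly one factor with $q\in J$, so $f=Y_0^\alpha\in H$. By rotatability $S_n/\sqrt{|n|}$ has the law of $Y_0^\alpha$ for every $n$. For non-random $\alpha$ the action is ergodic, as noted after Theorem A.
\end{proof}

\noindent\underline{Remark.} Isolating in \eqref{Y} the block which contains $1$, we can write $Y_0^\alpha=\sum_{J\ni1}\sum_{l\in\N}\Lambda_{J,l}\,\xi^J_l(0)$. Here the $\Lambda_{J,l}$ depend only on $\alpha$ and on the $\xi^{J'}$ with $1\notin J'$. Hence
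\begin{equation}\label{eta}
Ee^{\ii tY_0^\alpha}=Ee^{-t^2\eta^2/2},\qquad\eta^2=\sum_{J\ni1}\sum_l\Lambda_{J,l}^2 .
\end{equation}
By \eqref{cf} and Lemma \ref{step} with $q=1$, the Laplace transforms of $Q(|n|^{-1/2}1_{B_n})$ converge to that of $\eta^2$. Thus both assertions of \cite[Theorem 1]{V19} hold with this $\eta^2$.

\bigskip
\centerline{\it Proofs of Lemmas \ref{G}--\ref{step}}

\begin{proof}[Proof of Lemma \ref{G}]
Let $g_{i,u}$ be independent $\mathcal N(0,1)$ variables, independent of $X$. Let $G_q^mX$ be the field whose $i$-th slice is $m^{-1/2}\sum_{u=1}^mg_{i,u}X[u]$. Given $X$, these slices are independent centred Gaussian arrays with covariance $m^{-1}\sum_{u=1}^mX[u]\otimes X[u]$. By the ergodic theorem, the finite dimensional distributions of $G^m_qX$ converge to those of $G_qX$.

The field $G_q^mX$ is stationary and has the variance of $X$. It is an m-field: in direction $q$ condition on $X$, and in the other directions condition on the $g_{i,u}$. The martingale property means that $E[X_kh]=0$ for bounded continuous functions $h$ of finitely many earlier coordinates. Since second moments are bounded, it passes to the limit. So $G_qX$ is an m-field, and its variance is $E\Gamma_q(0,0)=EX_0^2$.

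Let $A$ be a Borel set invariant under all shifts. Then $P(G_qX\in A|X)\in\{0,1\}$, because the slices are conditionally i.i.d. A shift of $X$ in direction $p\ne q$ shifts $\Gamma_q$, and a shift in direction $q$ leaves it unchanged. Hence this conditional probability is an invariant function of $X$. If $X$ is ergodic it is constant, so $G_qX$ is ergodic.

For any m-field $W$ and finitely supported $a$,
\[
\varphi_{G_q^mW}(a)=E\exp\Big(-\frac1{2m}\sum_{u=1}^m\sum_i\la a[i],W[u]\ra^2\Big).
\]
By convexity and stationarity this does not increase when $m$ is doubled. For $p\neq q$ the operations $G_p^m$ and $G_q^{m'}$, taken with independent multipliers, commute, since they act linearly on different indices. Therefore
\[
\psi(r,s)=\varphi_{G_p^{2^r}G_q^{2^s}X}(a)
\]
is non-increasing in both $r$ and $s$, and its two iterated limits are equal. For fixed $m$, the finite dimensional distributions of $G_p^mW$ depend continuously on those of $W$. So $\lim_r\lim_s\psi=\varphi_{G_pG_qX}(a)$, and likewise $\lim_s\lim_r\psi=\varphi_{G_qG_pX}(a)$.
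\end{proof}

\begin{proof}[Proof of Lemma \ref{rot}]
\emph{Step 1.} Let $R$ be a four-linear form on finitely supported arrays on $\Z^K$, with entries $R(j^1,\dots,j^4)$. Suppose that $R$ is unchanged when one rotation, in any direction of $K$, is applied to all four arguments. We claim that
\begin{equation}\label{tensor}
|R(b_1,\dots,b_4)|\le3^{|K|}\max_{j^1,\dots,j^4\in\{1,2\}^K}|R(j^1,\dots,j^4)|\ \prod_{s=1}^4\|b_s\| .
\end{equation}
For one direction, an orthogonally invariant tensor of order four is a linear combination of the three products of two Kronecker deltas. The coefficients are its entries at $(1,1,2,2)$, $(1,2,1,2)$ and $(1,2,2,1)$. Applying this in each direction, we write $R$ as a combination of $3^{|K|}$ forms, with coefficients among the entries in \eqref{tensor}. After grouping the directions according to the pairing used, each of these forms is
\[
\sum_{y,z,y',z'}\Big(\sum_xb_1(x,y,z)b_2(x,y',z')\Big)\Big(\sum_{x'}b_3(x',y,z')b_4(x',y',z)\Big).
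\]
By the Cauchy--Schwarz inequality its modulus is at most $\prod\|b_s\|$. This proves \eqref{tensor}.

\emph{Step 2.} Suppose that the $W_k$ are in $L^4$. Write $b=\sum_{x\in F}b_x$, with $b_x$ supported in $\Z^K\times\{x\}$. Inequality \eqref{tensor} for the form with entries $E\prod_{s=1}^4W_{j^s+x}$ bounds $\|\la b_x,W[0]\ra\|_4$ uniformly in $b$. This gives the first assertion.

Next, $\Delta_m(W,b)=\sum_{x,x'\in F}\delta_m(b_x,b_{x'})$, where $\delta_m$ is the random bilinear form with entries
\[
\delta_m(j,j')=\frac1m\sum_{i=1}^mW_{j+ie_q}W_{j'+ie_q}-E(W_jW_{j'}|\I_q).
\]
The conditional expectation is the limit of the averages, so a rotation of $W$ in a direction of $K$ rotates both arguments of $\delta_m$. Hence \eqref{tensor} applies to the form with entries
\[
E\big[\delta_m(j^1+x,j^2+x')\,\delta_m(j^3+x,j^4+x')\big].
\]
Each entry tends to $0$ by the mean ergodic theorem, and \eqref{tensor} involves only finitely many entries. Thus $\sup_b\|\Delta_m(W,b)\|_2\to0$. Apart from fourth moments, this step used only rotatability in the directions of $K$ and the relation $W_{k+e_q}=W_k\circ T_{e_q}$.

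\emph{Step 3.} In general, for $x\in\Z^{K^c}$ and $j\in\Z^K$ define
\[
w_x=\limsup_{N\to\infty}N^{-|K|}\sum_{j'\in\{N+1,\dots,2N\}^K}W_{j'+x}^4,\qquad W^M_{j+x}=W_{j+x}1_{\{w_x\le M\}} .
\]
By Theorem A, the array $(W_{j+x})_{j\in\Z^K}$ is a mixture of ergodic fields with all moments finite. On each component, $w_x$ equals the fourth moment, by the ergodic theorem. Therefore $w_x<\infty$ a.s.\ and $E(W_k^M)^4\le M$. (If $K=\emptyset$, then $w_x=W_x^4$ and both facts are obvious.)

A rotation in a direction of $K$ leaves every $w_x$ unchanged, and $w_{x+e_q}=w_x\circ T_{e_q}$. So Step 2 applies to $W^M$. The field $W-W^M$ is also rotatable in the directions of $K$. Sign changes and permutations show that, for fixed $x$, its entries at $j+x$, $j\in\Z^K$, are orthogonal and equally distributed. Consequently
\[
\sup_b\|\la b,(W-W^M)[0]\ra\|_2\le|F|^{1/2}\|W_01_{\{w_0>M\}}\|_2\to0\qquad(M\to\infty).
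\]
It follows that $\la b,W^M[0]\ra^2\to\la b,W[0]\ra^2$ in $L^1$, uniformly in $b$. Both assertions therefore pass from $W^M$ to $W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unif}]
By homogeneity we may assume $\|b\|=1$. The left side of \eqref{key} is then at most $3EX_0^2$. It suffices to find $m$ and $C$ such that its upper limit is less than $\epsilon$ along every sequence of unit vectors $b^\nu\in\mathcal B$ with $\partial(b^\nu)\to0$. Indeed, there is then a $\delta>0$ such that the left side is at most $\epsilon$ whenever $\partial(b)\le\delta$, and we take $L=3EX_0^2/\delta$.

Let $W=G_KX$, and denote the two suprema of Lemma \ref{rot} by $\rho(C)$ and $\epsilon_m$. They do not depend on the sequence $(b^\nu)$. Put
\[
Z_\nu=\la b^\nu,X[0]\ra,\qquad A_\nu=\frac1m\sum_{i=1}^m\la b^\nu,X[i]\ra^2,\qquad V_\nu=E(A_\nu|\I_q),
\]
and define $Z'_\nu,A'_\nu,V'_\nu$ in the same way from $W$. We regard $b^\nu$ as an array on $\Z^d$ carried by the slice $0$.

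For every $t$ the sequence $(tb^\nu)$ is $K$-admissible. By $P(K)$ and tightness, $Eh(Z_\nu)-Eh(Z'_\nu)\to0$ for bounded continuous $h$. Take $h(z)=\min(z^2,C)$. Since $EZ_\nu^2=E(Z'_\nu)^2$, we get
\begin{equation}\label{ui}
\limsup_\nu E(Z_\nu^2-C)^+\le\rho(C).
\end{equation}

For $g\in\R^m$, let $a_g^\nu$ have slices $m^{-1/2}g_ib^\nu$ for $1\le i\le m$, and zero slices elsewhere. This sequence is $K$-admissible, and $Ee^{-A_\nu/2}$ is the integral of $\varphi_X(a^\nu_g)$ with respect to the standard Gaussian law of $g$. By $P(K)$ and dominated convergence,
\[
Ee^{-A_\nu/2}-Ee^{-A'_\nu/2}\to0 .
\]
By \eqref{cf}, Lemma \ref{G}, and $P(K)$ applied to the m-field $G_qX$,
\[
Ee^{-V_\nu/2}-Ee^{-V'_\nu/2}=\varphi_{G_qX}(b^\nu)-\varphi_{G_KG_qX}(b^\nu)\to0 .
\]
Since $\|A'_\nu-V'_\nu\|_1\le\epsilon_m$, these two relations give
\begin{equation}\label{gap}
\limsup_\nu E\big(e^{-A_\nu/2}-e^{-V_\nu/2}\big)\le\epsilon_m/2 .
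\end{equation}

For $A,V\ge0$, Taylor's formula yields
\[
e^{-A/2}-e^{-V/2}+\tfrac12e^{-V/2}(A-V)\ge\tfrac18e^{-\max(A,V)/2}(A-V)^2 .
\]
For $A=A_\nu$ and $V=V_\nu$, the third term on the left has mean zero. So by \eqref{gap},
\[
\limsup_\nu E\big[(A_\nu-V_\nu)^21_{\{\max(A_\nu,V_\nu)\le2C\}}\big]\le4e^C\epsilon_m .
\]
On the complementary event, $|A_\nu-V_\nu|\le2(A_\nu-C)^++2(V_\nu-C)^+$. By Jensen's inequality the mean of this bound is at most $4E(Z_\nu^2-C)^+$. Together with \eqref{ui}, this shows that the upper limit of the left side of \eqref{key} is at most $2e^{C/2}\sqrt{\epsilon_m}+5\rho(C)$. By Lemma \ref{rot} we can make this less than $\epsilon$ by choosing first $C$ and then $m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
All slices of all the $a^\nu$ belong to $\mathcal B$ for one finite set $F$. Fix $\epsilon>0$ and take $m,C,L$ from Lemma \ref{unif}. We write $a$ for $a^\nu$ and put $\beta_\nu=\sum_i\partial(a[i])$. By admissibility, $\beta_\nu\to0$.

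Define $\tilde a$ by $\tilde a[um+r]=a[um]$ for $u\in\Z$ and $1\le r\le m$. Then $\|a-\tilde a\|\le m\|a-\tau_qa\|\to0$, and hence
\[
\|Q(a)-Q(\tilde a)\|_1\le\|a-\tilde a\|\,\|a+\tilde a\|\,EX_0^2\to0 .
\]
By stationarity and \eqref{key},
\[
\|Q(\tilde a)-E(Q(\tilde a)|\I_q)\|_1\le m\sum_u\|\Delta_m(X,a[um])\|_1\le\epsilon\|\tilde a\|^2+mL\beta_\nu .
\]
As $\epsilon$ is arbitrary, the first assertion follows.

Next,
\[
\max_i\|a[i]\|^2\le\sum_i\big|\|a[i]\|^2-\|a[i+1]\|^2\big|\le2\|a\|\,\|a-\tau_qa\|\to0 .
\]
Using \eqref{key} again,
\[
E\max_i\la a[i],X[i]\ra^2\le C\max_i\|a[i]\|^2+\epsilon\|a\|^2+L\beta_\nu ,
\]
so the left side tends to $0$. The variables $\la a[i],X[i]\ra$ are martingale differences for $\sigma(X[u]:u\le i)$, and only finitely many are non-zero. By \eqref{tail} we can apply Theorem B with $V_\nu=E(Q(a^\nu)|\I_q)$, which is bounded in $L^1$. In view of \eqref{cf}, this gives the second assertion.
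\end{proof}

\medskip
\centerline{\it Proofs of Theorems \ref{formula}, \ref{normal} and \ref{actions}}
\medskip

The \emph{$q$-th Gram matrix} of $x\in\R^{B_n}$ is $n_q^{-1}\sum_{i=1}^{n_q}x[i]\otimes x[i]$, with slices in direction $q$. Consider functions $\Psi_n$ on $\R^{B_n}$, $n\in\N^d$, with two properties:
\begin{itemize}
\item[(i)] $0\le\Psi_n(x)\le1+|n|^{-1}\sum_kx_k^2$;
\item[(ii)] for every $q$, $\Psi_n(x)$ is a convex Lipschitz function of the $q$-th Gram matrix, and this function does not depend on $n_q$.
\end{itemize}
We write $\Psi_n(X)$ for the value at $(X_k)_{k\in B_n}$.

\begin{lemma}\label{sub}
For every m-field $X$, $\Psi_n(X)$ converges in $L^1$, as $n\to\infty$, to $\Psi_\infty(X)=\inf_mE(\Psi_m(X)|\I_D)$. Moreover $E\Psi_\infty(X)=E\Psi_\infty(G_DX)$.
\end{lemma}

\begin{proof}
By (ii), the product of $\Psi$ and the size of the box is subadditive when a box is cut in two. Fix $m\in\N^d$ and cut $B_n$ along a grid of mesh $m$. Bound the incomplete cells by (i), and average over the $|m|$ positions of the grid. This gives
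\[
\Psi_n(X)\le\frac1{|n|}\sum_{k:\,k+B_m\subset B_n}\Psi_m(X)\circ T_k+R_n,\qquad\|R_n\|_1\to0 .
\]
By the mean ergodic theorem, $E\big(\Psi_n(X)-E(\Psi_m(X)|\I_D)\big)^+\to0$ for every $m$. Approximating the infimum by finite minima, we get $E(\Psi_n(X)-\Psi_\infty(X))^+\to0$. Since $E\Psi_n(X)\ge E\Psi_\infty(X)$, convergence in $L^1$ follows.

Let $n_q\to\infty$ with the other $n_p$ fixed. The $q$-th Gram matrices of $X$ and of $G_qX$ both converge in $L^1$ to the same submatrix of $\Gamma_q$. So $E\Psi_n(X)$ and $E\Psi_n(G_qX)$ have the same limit. Letting the other $n_p$ tend to infinity gives $E\Psi_\infty(X)=E\Psi_\infty(G_qX)$, and we iterate over $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $X_k=U_kf$ and $Y=G_DX$.

(a) Integrating over $g^q$ first, we find $c_n(t)=E_g\exp(-t^2\la\Gamma v,v\ra/2)$. Here $\Gamma$ is the $q$-th Gram matrix, $v=\bigotimes_{p\ne q}(g^p/\sqrt{n_p})$, and $g^p=(g^p_1,\dots,g^p_{n_p})$. Thus $c_n(t)=\Psi_n(X)$ for functions satisfying (i) and (ii), and Lemma \ref{sub} gives the convergence in $L^1$. By rotatability,
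\[
E\Psi_n(Y)=E\,E_g\exp\Big(\ii tY_0\prod_q\frac{\|g^q\|}{\sqrt{n_q}}\Big)\to Ee^{\ii tY_0}.
\]
By Lemma \ref{sub} and $P(D)$, every m-field therefore satisfies
\begin{equation}\label{same}
\lim_nE\exp(\ii tS_n/\sqrt{|n|})=\lim_nEc_n(t).
\end{equation}

Let $Z$ be a bounded $\I_D$-measurable probability density. Then $E(Z|X)$ is an invariant function of $X$, so by \eqref{tail} $X$ is an m-field under $Z\,d\mu$. Applying \eqref{same} to this measure proves the assertion for $Z$, and by linearity for all bounded invariant functions.

For general $Z$ we use the argument of Eagleson \cite{E}. We have $\|S_n-U_kS_n\|_2=o(\sqrt{|n|})$ for fixed $k$. Hence $Z$ can be replaced by $U_kZ$, by an average of such translates, and finally by $E(Z|\I_D)$. Since $c(t)$ is invariant, (a) follows.

(b) Let $\Psi_n=\sum_{u\le r}s_u(M_n^J)^2$, and write $M=M^J_n$. For $q\notin J$, the matrix $MM^{\mathsf T}$ is a linear function of the $q$-th Gram matrix, and this function does not depend on $n_q$. For $q\in J$ the same is true of $M^{\mathsf T}M$. The sum of the $r$ largest eigenvalues is convex and Lipschitz, and is bounded here by the trace. So Lemma \ref{sub} applies. Taking differences in $r$, we see that $s_r(M_n^J)^2$ converges in $L^1$ to a constant, which proves (b). The lemma also shows that the constants $\lambda_r(J)$ are the same for $X$ and for the ergodic field $Y$.

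(c) Apply the singular value decomposition to the Hilbert--Schmidt matrix of the coefficients with $\pi=\{\{1\},\{2\}\}$. It shows that $Y$ has the law of
\[
\sigma\xi(i,j)+\sum_r\kappa_r\xi'_r(i)\xi''_r(j),\qquad\kappa_1\ge\kappa_2\ge\dots\ge0,
\]
with independent $\mathcal N(0,1)$ variables and $\sigma^2+\sum\kappa_r^2=\|f\|_2^2$. We must show that $\kappa_r=\lambda_r$.

For a $u\times v$ matrix $M$ with independent $\mathcal N(0,1/(uv))$ entries,
\begin{equation}\label{iid}
Es_1(M)^4\le E\operatorname{tr}(MM^{\mathsf T})^2=\frac{u+v+1}{uv}.
\end{equation}
So the first term is negligible in operator norm. The terms with $r>R$ contribute a matrix whose squared Hilbert--Schmidt norm has mean $\sum_{r>R}\kappa_r^2$. The vectors $(\xi'_r(i)/\sqrt{n_1})_{i\le n_1}$, $r\le R$, are asymptotically orthonormal, and so are the corresponding vectors for $\xi''$. Hence the first $R$ singular values of the remaining matrix tend to $\kappa_1,\dots,\kappa_R$. Singular values are $1$-Lipschitz for the operator norm, so letting $R\to\infty$ gives $\lambda_r=\kappa_r$. Finally, $E\exp(\ii tN'N'')=(1+t^2)^{-1/2}$.
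\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Take $\alpha$ non-random, and consider the condition
\[
\alpha_{\pi,l}=0\quad\text{whenever }\pi\ne\{D\}.\tag{$*$}
\]
Under $(*)$ the $Y_k^\alpha$ are independent $\mathcal N(0,\|f\|_2^2)$ variables. So $(*)$ implies (b) by Theorem \ref{main}, and it implies (c) by \eqref{iid}. Clearly (b) implies (a).

Assume (a). By uniqueness of Laplace transforms, $\eta^2$ in \eqref{eta} is constant, so every $\Lambda_{J,l}$ is bounded. Its conditional expectation given finitely many of the $\xi$'s is a bounded polynomial, hence a constant. Thus $\Lambda_{J,l}$ is constant. For $J\neq D$ it is centred, so it vanishes. This is $(*)$.

Assume (c). Let $\pi\ne\{D\}$, $l\in\N^\pi$ and $J\in\pi$. Write the corresponding product in \eqref{Y} as $u(k_J)v(k_{J^c})$, where $u=\xi^J_{l_J}$. By the ergodic theorem, the averages over $B_n$ of $Y^\alpha_ku(k_J)v(k_{J^c})$, of $u(k_J)^2$ and of $v(k_{J^c})^2$ converge in probability to $\alpha_{\pi,l}$, $1$ and $1$. Testing the matrix $M_n^J$ of the field $Y^\alpha$ on the vectors $u$ and $v$ gives $|\alpha_{\pi,l}|\le\lambda_1(J)=0$. So $(*)$ holds.

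It remains to compare (c) and (d), which we do for each $J$ separately. Let $R=N^{|J|}$, and let $\Gamma$ be the $R\times R$ matrix with entries $\Gamma(i,i')=E(U_ifU_{i'}f|\I_{J^c})$, $i,i'\in\{1,\dots,N\}^J$. Its diagonal entries $\gamma_i$ are integrable and equally distributed. If $n_q=N$ for $q\in J$ and the other $n_q$ tend to infinity, then $M_n^J(M_n^J)^{\mathsf T}\to\Gamma/R$ in $L^1$. Hence, with the operator norm,
\begin{equation}\label{lam}
\lambda_1(J)^2=\lim_{N\to\infty}E\|\Gamma\|/R .
\end{equation}
We have
\[
R^{-2}\sum_{i,i'}|\Gamma(i,i')|\le R^{-1}\|\Gamma\|_{HS}\le(\|\Gamma\|/R)^{1/2}(\operatorname{tr}\Gamma/R)^{1/2}.
\]
Taking expectations shows that (c) implies (d).

For the converse, note that for any partition of the index set, the norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. Indeed, if $\Gamma=V^{\mathsf T}V$ and $V_s$ are the groups of columns of $V$, then $\|\Gamma\|=\|\sum_sV_sV_s^{\mathsf T}\|$. Take $\{i:\gamma_i\le C\}$ as one block and the other indices as singletons. We get
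\[
\|\Gamma\|\le\Big(C\sum_{i,i'}|\Gamma(i,i')|\Big)^{1/2}+\sum_i\gamma_i1_{\{\gamma_i>C\}} .
\]
Under (d), it follows from \eqref{lam} that $\lambda_1(J)^2\le E\gamma_01_{\{\gamma_0>C\}}$ for every $C$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions}]
Let $g\in H_J$ and $h\in H_{J^c}$ be non-zero. For $A\in\I_{J^c}$ the function $E(1_A|\I_J)$ is invariant under the whole action, hence constant. So $g$ and $h$ are independent, and $f=gh$ is a non-zero element of $L^2$. For $q\in J$, the function $h$ is $\F_0^{(q)}$-measurable and $T_{e_q}$-invariant, hence $\F_{-1}^{(q)}$-measurable. Therefore $f\in H^{(q)}$. By symmetry $f\in H$. The matrices $M_n^J$ have rank at most one, so $\lambda_1(J)=\|f\|_2>0$. By Theorem \ref{normal} the limit is not normal.

Conversely, let $f\in H$ have a non-normal limit. By Theorem \ref{normal}, $\lambda_1(J)=\lambda_1(J^c)>0$ for some proper $J$. It is thus enough to show that $H_J=\{0\}$ implies $\lambda_1(J)=0$.

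Let $e=\sum_{q\in J}e_q$, $r\ge1$ and $h=f\,U_{-re}(f1_{\{|f|\le C\}})$. The functions $U_jh$ with $j\in\Z^{J^c}$, $j\le0$, belong to $H^{(q)}$ for $q\in J$ and are $\F_0^{(q)}$-measurable for $q\notin J$. By the mean ergodic theorem $E(h|\I_{J^c})\in H_J$, so it is zero. Letting $C\to\infty$ and translating, we obtain $\Gamma(i,i-re)=0$, in the notation of \eqref{lam}.

Partition $\{1,\dots,N\}^J$ into lines parallel to $e$. There are at most $|J|N^{|J|-1}$ of them, and the corresponding blocks of $\Gamma$ are diagonal matrices. By the inequality for blocks,
\[
E\|\Gamma\|/R\le C|J|/N+E\gamma_01_{\{\gamma_0>C\}}\quad\text{for every }C.
\]
By \eqref{lam}, $\lambda_1(J)=0$.
\end{proof}

\section{A weak invariance principle}

Let $C_k=\prod_q\big((k_q-1)/n_q,\,k_q/n_q\big]$, and define
\[
s_n(t)=\sqrt{|n|}\sum_{k\in B_n}\operatorname{vol}(C_k\cap[0,t])\,U_kf,\qquad t\in[0,1]^d .
\]
Let $\mathbb B^J_l$ be independent standard Brownian sheets on $[0,1]^J$, independent of $\alpha$.

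\begin{theorem}\label{wip}
Let $f\in H$ and let $\alpha$ be as in Theorem \ref{main}. As $n\to\infty$, $s_n$ converges in distribution in $C([0,1]^d)$ to a continuous version of
\[
\mathbb Y(t)=\sum_\pi\sum_{l\in\N^\pi}\alpha_{\pi,l}\prod_{J\in\pi}\mathbb B^J_{l_J}(t_J).
\]
\end{theorem}

This corrects Theorem 10 of the arXiv version of \cite{V19}, where the limit is described as $\eta\mathbb B$ for a Brownian sheet $\mathbb B$ independent of $\eta$. In the Example the limit is $\mathbb B'(t_1)\mathbb B''(t_2)$. It satisfies $\mathbb Y(t_1,t_2)\mathbb Y(1,1)=\mathbb Y(t_1,1)\mathbb Y(1,t_2)$, which $\eta\mathbb B$ does only when $\eta=0$.

\begin{proof}
\emph{Finite dimensional distributions.} We have $E\,\mathbb Y(s)\mathbb Y(t)=\|f\|_2^2\prod_q\min(s_q,t_q)$. So $1_{[0,t]}\mapsto\mathbb Y(t)$ extends to a bounded linear map $u\mapsto\mathbb Y(u)$ on $L^2([0,1]^d)$. The array $(\sqrt{|n|}\,\mathbb Y(1_{C_k}))_{k\in B_n}$ has the law of $(Y_k^\alpha)_{k\in B_n}$.

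For a finite sum $u=\sum_rc_r1_{[0,t^r]}$, put $a_k^n=\sqrt{|n|}\int_{C_k}u$. Then $\sum_rc_rs_n(t^r)=\sum_ka_k^nU_kf$. Moreover
\[
\|a^n\|\le\|u\|_2,\qquad\|a^n-\tau_qa^n\|\le\|u-u(\cdot+e_q/n_q)\|_{L^2(\R^d)}\to0 .
\]
The variable $\la a^n,Y^\alpha\ra$ has the law of $\mathbb Y(u_n)$, where $u_n$ is obtained by averaging $u$ over the cells $C_k$. Since $u_n\to u$ in $L^2$, \eqref{univ} gives the convergence of the finite dimensional distributions.

\emph{Tightness.} We use Cairoli's argument \cite{C}, which does not need commutation. Let $h(x)=(|x|/\sqrt{|n|}-C)^+$. For fixed values of the other indices, $h(S_k)$ is a submartingale in $k_q$ for the filtration $(\F^{(q)}_{k_q})$. So is its maximum over any of the other indices. Applying Doob's inequality $d$ times gives $E\max_{k\in B_n}h(S_k)^2\le4^dEh(S_n)^2$.

The variables $S_n/\sqrt{|n|}$ converge in law to $Y^\alpha_0$ and have the same second moment as $Y^\alpha_0$. Hence $S_n^*=\max_{k\in B_n}|S_k|/\sqrt{|n|}$ satisfies
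\begin{equation}\label{max}
\limsup_{n\to\infty}\mu(S_n^*>2C)\le4^dC^{-2}E\big((|Y_0^\alpha|-C)^+\big)^2=o(C^{-2})\qquad(C\to\infty).
\end{equation}

Fix $q$ and an integer $r$. Let $\omega_q$ be the supremum of $|s_n(t)-s_n(t')|$ over points which differ only in the $q$-th coordinate, by at most $1/r$. Let $n'$ be $n$ with $n_q$ replaced by $m=\lceil n_q/r\rceil$. The box $B_n$ is covered by $r$ consecutive translates of $B_{n'}$, and on each cell $s_n$ is affine in each variable. Therefore
\[
\omega_q\le3\sqrt{m/n_q}\ \max_{0\le u<r}S^*_{n'}\circ T_{ume_q}.
\]
It follows that $\limsup_n\mu(\omega_q>\epsilon)\le r\limsup_n\mu(S_n^*>\epsilon\sqrt r/4)$. By \eqref{max} this tends to $0$ as $r\to\infty$. Since $s_n(0)=0$, tightness follows.
\end{proof}

\section{Applications}

\centerline{\it The orthocomplement of the factor of product type}
\medskip

An example with $E(f|\I^\times)=0$ and a non-normal limit is given in \cite{GLV}. In fact every limit law occurs under this condition.

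\begin{corollary}\label{orth}
Let $d\ge2$. For ergodic actions with a completely commuting filtration, the limit laws of martingale differences $f\in L^2$ with $E(f|\I^\times)=0$ are exactly the laws of $Y_0^\alpha$ with $\alpha$ non-random.
\end{corollary}

\begin{proof}
By Theorem \ref{main} we only have to realise a given $\alpha$. On the space of the $\xi$'s, with the filtration \eqref{filt}, let $\theta_q$ change the sign of all $\xi^J_l(j)$ with $q\in J$. This map preserves the measure and each $\F_k$, commutes with the action, and sends $f=Y_0^\alpha$ to $-f$.

Let $\mathcal A'$ be the factor of $\theta_1\theta_2$-invariant sets. The operator $E(h|\mathcal A')=(h+h\circ\theta_1\theta_2)/2$ commutes with every $E(\cdot\,|\F_k)$. So $(\F_k\cap\mathcal A')$ is completely commuting, and $f$ is a martingale difference for it. Its limit law is that of $Y_0^\alpha$.

The shift by $\sum_{p\ne q}e_p$ fixes $\xi^{\{q\}}$ and is a Bernoulli shift on the other variables. Hence $\I_{D\setminus\{q\}}=\sigma(\xi^{\{q\}})$. For $q\neq1$ its sets are $\theta_1$-invariant. For $q=1$ they are $\theta_2$-invariant, so those which lie in $\mathcal A'$ are again $\theta_1$-invariant. Thus every set in the factor of product type of $\mathcal A'$ is $\theta_1$-invariant. Since $f\circ\theta_1=-f$, the function $f$ is orthogonal to this factor.
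\end{proof}

\medskip
\centerline{\it Sums over F\o lner sets}
\medskip

The limit can depend on the shape of the sets. In the Example, a union of $r$ disjoint equal squares along the diagonal gives $r^{-1/2}\sum_{u\le r}N'_uN''_u$. By Theorem \ref{normal}, a normal limit for rectangles forces the same limit for all F\o lner sequences. In general, no new laws appear.

\begin{corollary}
Let the action be ergodic, $f\in H$, and let $(a^\nu)$ be an asymptotically invariant sequence of unit vectors. Every limit point of the laws of $\sum_ka_k^\nu U_kf$ is the law of $Y_0^\beta$ for a non-random $\beta$ with $\|\beta\|=\|f\|_2$.
\end{corollary}

\begin{proof}
Enumerate each $\N\times\Z^J$ by $\N$. Then $\la a^\nu,Y^\alpha\ra$ has the law of $Y_0^{\beta_\nu}$, where $\beta_\nu$ has entries $\alpha_{\pi,l}a^\nu_k$ and norm $\|f\|_2$. Along a further subsequence, the fields $Y^{\beta_\nu}$ converge in law to a stationary field which is rotatable in all directions. Its variance is $\|f\|_2^2$, because fourth moments are bounded.

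Subarrays on two boxes whose projections are disjoint in every direction are independent, and this passes to the limit. So the limit is mixing for the shift by $(1,\dots,1)$, hence ergodic. By Theorem A and extremality it has the law of some $Y^\beta$ with $\beta$ non-random. We conclude by \eqref{univ}.
\end{proof}

\medskip
\centerline{\it Hannan's condition}
\medskip

For a completely commuting filtration, let $P_j$ be the orthogonal projection onto $U_jH$. Hannan's condition for random fields (cf.\ \cite{VWa}) is
\begin{equation}\label{han}
f=\sum_{j\in\Z^d}P_jf,\qquad\sum_{j\in\Z^d}\|P_jf\|_2<\infty .
\end{equation}
Weighted sums under \eqref{han} were treated in \cite{KVWa} for Bernoulli fields. The usual martingale approximation now applies to any action.

\begin{corollary}
If $f$ satisfies \eqref{han}, then \eqref{univ} holds for every asymptotically invariant sequence, with the coefficients $\alpha$ of the martingale difference $m=\sum_jU_{-j}P_jf\in H$.
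\end{corollary}

\begin{proof}
Each $U_{-j}P_jf$ lies in $H$, so its translates are orthogonal. Hence
\[
\Big\|\sum_ka_k^\nu U_k(f-m)\Big\|_2\le\sum_j\|P_jf\|_2\,\|a^\nu-a^\nu_{\cdot-j}\| .
\]
The right side tends to $0$ by dominated convergence, and Theorem \ref{main} applies to $m$.
\end{proof}

\end{document}
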